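\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\R}{\mathrm{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Spinorial R-matrix and a polynomial identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An elementary proof of the Yang-Baxter equation is given for the spinorial
R-matrix of $so(d)$, for all even $d$ and with arbitrary normalizations of its
even and odd parts. The equation is reduced to a polynomial identity
which does not contain $d$ and follows by a short induction.
The unitarity relations are obtained as well.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The aim of this paper is to give a short algebraic proof of the theorem of
Chicherin, Derkachov and Isaev \cite{CDI} that the spinorial $\R$-matrix obeys
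the Yang-Baxter equation.

Let $d=2r\geq 2$, and let $\gamma_1,\dots,\gamma_d$ be gamma-matrices in the
spinor space $V$ of dimension $2^r$,
\begin{equation}\label{cliff}
\gamma_a\gamma_b+\gamma_b\gamma_a=2\,\delta_{ab}\,\one\,.
\end{equation}
They are involutions generating a finite group, so we may take them to be
Hermitian. Denote by $\gamma_{a_1\dots a_k}$ the antisymmetrized product, which
equals $\gamma_{a_1}\cdots\gamma_{a_k}$ for distinct indices.
The {\it spinorial $\R$-matrix} is
\begin{equation}\label{R}
\R(u)=\mathrm{A}(u)\,\R^+(u)+\mathrm{B}(u)\,\R^-(u)\;\in\;{\rm End}(V\otimes V)\,,
\end{equation}
where $\mathrm{A}$ and $\mathrm{B}$ are arbitrary scalar functions. Its {\it even}
and {\it odd} parts are
\begin{equation}\label{Rpm}
\R^{\pm}(u)=\sum_{\substack{0\leq k\leq d\\ (-1)^k=\pm1}}
\frac{\R_k(u)}{k!}\,\gamma_{a_1\dots a_k}\otimes\gamma^{a_1\dots a_k}\,,
\end{equation}
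with summation over repeated indices and with polynomial coefficients
\begin{equation}\label{coef}
\R_{2k}(u)=(-1)^k\Bigl(\frac u2\Bigr)_k\Bigl(\frac u2\Bigr)_{r-k}\,,\quad
\R_{2k+1}(u)=\frac{(-1)^k}{2}\Bigl(\frac{u+1}2\Bigr)_k\Bigl(\frac{u+1}2\Bigr)_{r-1-k}\,.
\end{equation}
Here $(x)_k=x(x+1)\cdots(x+k-1)$. These are the coefficients of \cite{CDI} with
$\mathrm{A}$ and $\mathrm{B}$ factored out. Comparing consecutive terms
in (\ref{coef}) gives the recurrence
\begin{equation}\label{rec}
(u+k)\,\R_k(u)+(u+d-2-k)\,\R_{k+2}(u)=0\,,\qquad 0\leq k\leq d-2\,.
\end{equation}

\noindent
{\bf Theorem} \cite{CDI}{\bf .} For all $u,v\in\mathbb{C}$ and all signs
$\ve,\delta,\eta$ one has in ${\rm End}(V\otimes V\otimes V)$
\begin{equation}\label{YB8}
\R^{\ve}_{12}(u)\,\R^{\delta}_{23}(u+v)\,\R^{\eta}_{12}(v)=
\R^{\eta}_{23}(v)\,\R^{\delta}_{12}(u+v)\,\R^{\ve}_{23}(u)\,,
\end{equation}
and both sides vanish if $\delta\neq\ve\eta$. Consequently, for any $\mathrm{A}$
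and $\mathrm{B}$,
\begin{equation}\label{YB}
\R_{12}(u)\,\R_{23}(u+v)\,\R_{12}(v)=\R_{23}(v)\,\R_{12}(u+v)\,\R_{23}(u)\,.
\end{equation}

This $\R$-matrix goes back to Shankar and Witten \cite{SW} (see also \cite{KT}).
In \cite{CDI} the Theorem is proved by passing to fermionic generating functions.
Their products are computed by Grassmann integration, and (\ref{YB8}) becomes a
symmetry of a triple integral. That symmetry is established by a nonlinear change
of variables, which comes from a local Yang-Baxter relation.
There are also indirect approaches. The general intertwiner argument \cite{Jimbo}
relies on the representation theory of quantum groups; the trigonometric spinor
$\R$-matrices were found in that framework in \cite{Okado}. In \cite{KS} they are
obtained from a solution of the tetrahedron equation.
Closest to our starting point are \cite{KK,IKK2}, where the rational $\R$-matrix
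is written as a function of a single invariant and is determined by a difference
equation that follows from the $\mathrm{RLL}$-relation. A form based on the split Casimir
operator is given in \cite{IP}.

Our proof uses only linear algebra and the polynomials
\begin{equation}\label{p}
p_0(x)=1\,,\qquad p_n(x)=(x-n+1)(x-n+3)\cdots(x+n-1)\,.
\end{equation}
It is clear from the definition that
\begin{equation}\label{pp}
p_n(-x)=(-1)^np_n(x)\,,\qquad p_{n+1}(x)=(x\pm n)\,p_n(x\mp1)\,.
\end{equation}
Equation (\ref{YB8}) is polynomial in $u$ and $v$, so it can be tested at large
negative integers. At $u=-n$ the part of the $\R$-matrix that has the parity of $n$
turns out to be a multiple of $p_n(C)$, where $C=\frac12\gamma_a\otimes\gamma^a$.
With $X=C\otimes\one$ and $Y=\one\otimes C$, what remains to be shown is
\begin{equation}\label{main}
p_m(X)\,p_{m+n}(Y)\,p_n(X)=p_n(Y)\,p_{m+n}(X)\,p_m(Y)\,.
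\end{equation}
We prove this by induction on $m+n$.

Several ingredients are borrowed. The relations (\ref{XYZ}) for $X$ and $Y$ are
in Wenzl's paper \cite{Wenzl}. Proposition 1 is a polynomial
instance of the link between the recurrence (\ref{rec}) and the difference
equation of \cite{KK,IKK2}, and the multiplication rule used in its proof appears
in \cite{IKK1}. The polynomials $p_n/n!$ are classical limits of certain $\imath$-divided
powers \cite{BW}. Identity (\ref{main}) is an analogue of Verma's identity
$f_1^mf_2^{m+n}f_1^n=f_2^nf_1^{m+n}f_2^m$ for $sl(3)$; another analogue, for an
$\imath$quantum group, is in \cite{WZ}. The idea of deducing a
braid relation with parameters from such an identity at integer points is
familiar from dynamical Weyl groups \cite{EV}. What this paper adds is the
reduction of the Theorem to (\ref{main}) and the inductive proof of (\ref{main}).
No result of the cited works is assumed below.

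In Section 2 we identify the $\R$-matrix at integer points and derive an exchange
relation. In Section 3 we prove (\ref{main}) and the Theorem, and then recover the
unitarity relations of \cite{CDI}.

\section{Clifford algebra}

\subsection{Polynomial realization of R-matrix}

The operators $t_a=\gamma_a\otimes\gamma_a$ (no summation) commute and satisfy
$t_a^2=1$. In terms of their elementary symmetric polynomials $e_k$ we have
$$
\frac1{k!}\,\gamma_{a_1\dots a_k}\otimes\gamma^{a_1\dots a_k}=e_k(t_1,\dots,t_d)\,,
\qquad C=\tfrac12(t_1+\dots+t_d)\,.
$$
Since the $t_a$ are simultaneously diagonalizable, we may regard $\R^\pm(u)$ and
$C$ as functions of independent signs $t_a=\pm1$. Any identity between such
functions holds for the operators too. The functions $e_0,\dots,e_d$ form a
basis of the symmetric functions of $d$ signs, and the values of $C$ are the
integers from $-r$ to $r$.

\medskip\noindent
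{\bf Proposition 1.} Let $n\geq d$ be an integer and $\ve=(-1)^n$. There is a
number $c_n$ such that
\begin{equation}\label{Rp}
\R^{\ve}(-n)=c_n\,p_n(C)\,.
\end{equation}
{\bf Proof.} Expand $p_n(C)=\sum_{k=0}^dF_k\,e_k$. Reversing all signs shows that
$F_k=0$ unless $(-1)^k=\ve$. Not all $F_k$ vanish, since one of $p_n(0)$,
$p_n(1)$ is nonzero.

Let $e'_k$ be the elementary symmetric polynomials in $t_1,\dots,t_{d-2}$ (zero
for $k<0$ and $k>d-2$), and let $s=\frac12e'_1$. From $t_a^2=1$ we get
$$
2s\,e'_k=(k+1)\,e'_{k+1}+(d-1-k)\,e'_{k-1}\,,
$$
and setting $t_{d-1}=t_d=\pm1$ in the expansion of $p_n(C)$ we get
$$
p_n(s\pm1)=\sum_{k=0}^{d-2}\,(F_k\pm2F_{k+1}+F_{k+2})\,e'_k\,.
$$
Together with (\ref{pp}) this gives
\begin{align*}
0&=(s-n)\,p_n(s+1)-(s+n)\,p_n(s-1)\\
&=2\sum_{k=0}^{d-2}\bigl[(k-n)\,F_k+(d-2-k-n)\,F_{k+2}\bigr]\,e'_k\,.
\end{align*}
Thus the $F_k$ solve (\ref{rec}) at $u=-n$. As $d-2-k-n\neq0$, a solution
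supported on indices of one parity is determined by its first term. Hence the
coefficients of $\R^\ve(-n)$ are a multiple of the $F_k$. \hfill\qed

\medskip
Now consider the chirality operator $S$ and its projectors,
$$
S=(-1)^r\,t_1\cdots t_d=(-1)^r\,\gamma_1\cdots\gamma_d\otimes\gamma_1\cdots\gamma_d\,,
\qquad \mathrm{P}^\pm=\tfrac12(1\pm S)\,.
$$
The number of negative signs among the $t_a$ is $r-C$, so $S=(-1)^C$. For
$n\geq d$, every value of $C$ with parity opposite to that of $n$ is a root of $p_n$.
By (\ref{Rp}), the polynomial $\mathrm{P}^{-\ve}\,\R^\ve(u)$ therefore vanishes
for infinitely many $u$, hence identically. In other words,
\begin{equation}\label{SR}
S\,\R^\ve(u)=\R^\ve(u)\,S=\ve\,\R^\ve(u)\,.
\end{equation}

\subsection{Exchange relations}

In $V\otimes V\otimes V$ consider the Hermitian operators
$$
X=\tfrac12\,\gamma_a\otimes\gamma^a\otimes\one\,,\qquad
Y=\tfrac12\,\one\otimes\gamma_a\otimes\gamma^a\,,\qquad
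Z=\tfrac12\,\gamma_a\otimes\one\otimes\gamma^a\,.
$$
Any two of them overlap in exactly one tensor factor. Applying (\ref{cliff}) in
that factor we find
\begin{equation}\label{XYZ}
XY+YX=Z\,,\qquad XZ+ZX=Y\,,\qquad YZ+ZY=X\,.
\end{equation}
These relations are symmetric under $X\leftrightarrow Y$, so every consequence of
them remains true after this interchange.

\medskip\noindent
{\bf Proposition 2.} For every integer $n\geq0$,
\begin{align}
Y\,p_{n+1}(X)&=(-1)^n\,p_n(X)\,(YX+nZ)\,,\label{ex1}\\
p_{n+1}(X)\,Y&=(-1)^n\,(XY+nZ)\,p_n(X)\,.\label{ex2}
\end{align}
{\bf Proof.} Diagonalize $X$ and fix a matrix position whose row and column
belong to the eigenvalues $\lambda$ and $\mu$. By (\ref{XYZ}), the entries $y,z$ of
$Y,Z$ in this position obey $z=(\lambda+\mu)y$ and $y=(\lambda+\mu)z$. So either
$y=z=0$, or $\lambda+\mu=\pm1$ and $z=\pm y$. In the second case (\ref{pp}) gives
$$
y\,p_{n+1}(\mu)=y\,(\mu\pm n)\,p_n(-\lambda)=(-1)^n\,p_n(\lambda)\,(y\mu+nz)\,.
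$$
This proves (\ref{ex1}), and (\ref{ex2}) is its Hermitian conjugate. \hfill\qed

\section{Yang-Baxter relation and unitarity}

\subsection{Polynomial identity}

{\bf Proposition 3.} For all integers $m,n\geq0$ the operator
$$
D_{m,n}=p_m(X)\,p_{m+n}(Y)\,p_n(X)-p_n(Y)\,p_{m+n}(X)\,p_m(Y)
$$
is zero.

\smallskip\noindent
{\bf Proof.} First we move $Y$ through two factors. Apply (\ref{ex1}), write
$YX+kZ=(k+1)YX+kXY$, and apply (\ref{ex1}) again with $X\leftrightarrow Y$.
The result is
\begin{equation}\label{two}
Y\,p_{k+1}(X)\,p_{l+1}(Y)=(-1)^{k+l}\,p_k(X)\,p_l(Y)\,K_{k,l}\,,
\end{equation}
where, by (\ref{XYZ}),
\begin{align*}
K_{k,l}&=(k+1)\,Y(XY+lZ)+k\,(XY+lZ)Y\\
&=YXY+k\,ZY+l\,YZ+kl\,X\,.
\end{align*}
Using $YZ+ZY=X$ once more, we have
\begin{align*}
K_{m,m+n}&=m(m+n+1)\,X+Y(XY+nZ)\,,\\
K_{m+n,m}&=m(m+n+1)\,X+(YX+nZ)Y\,.
\end{align*}
By Proposition 2, both $Y(XY+nZ)\,p_n(X)$ and $p_n(X)\,(YX+nZ)Y$ are equal to
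$(-1)^n\,Yp_{n+1}(X)Y$. Therefore
\begin{equation}\label{third}
K_{m,m+n}\;p_n(X)=p_n(X)\,K_{m+n,m}\,.
\end{equation}
Now apply (\ref{two}) to both terms of $YD_{m+1,n}$ (in the second term $Y$
commutes with the factor $p_n(Y)$), and then apply (\ref{third}) to the first term:
\begin{equation}\label{step}
Y\,D_{m+1,n}=(-1)^n\,D_{m,n}\,K_{m+n,m}\,.
\end{equation}
The interchange $X\leftrightarrow Y$ turns $D_{m,n}$ into $-D_{n,m}$. Thus
(\ref{step}) and its image under this interchange show that $D_{m,n}=0$ implies
$YD_{m+1,n}=0$ and $XD_{m,n+1}=0$.

We conclude by induction on $m+n$. If $m=0$ or $n=0$, the two terms of $D=D_{m,n}$
coincide. Otherwise the induction hypothesis gives $XD=YD=0$. As a polynomial in
the noncommuting variables $X,Y$, the operator $D$ has no constant term, because
the constant terms of the two products cancel. The same is then true of
$D^\dagger$. Every monomial of $D^\dagger$ thus ends in $X$ or $Y$, so
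$D^\dagger D=0$ and $D=0$. \hfill\qed

\subsection{Yang-Baxter relation}

{\bf Proof of the Theorem.} Let $\delta=\ve\eta$. Take $u=-m$ and $v=-n$, where
$m,n\geq d$ are integers with $(-1)^m=\ve$ and $(-1)^n=\eta$. By Propositions 1
and 3, the two sides of (\ref{YB8}) differ by $c_m\,c_{m+n}\,c_n\,D_{m,n}=0$.
The matrix entries of the difference are polynomials in $(u,v)$ that vanish on a
product of two infinite sets, so they vanish identically.

Let $\delta\neq\ve\eta$, and denote the left hand side of (\ref{YB8}) by $T$.
Since $d$ is even, $\gamma_1\cdots\gamma_d$ anticommutes with each $\gamma_a$,
and so $S_{12}\,\R^\delta_{23}=\delta\,\R^\delta_{23}\,S_{12}$. Then (\ref{SR}) gives
$$
\ve\,T=\R^\ve_{12}(u)\,S_{12}\,\R^\delta_{23}(u+v)\,\R^\eta_{12}(v)=\delta\eta\,T\,,
$$
whence $T=0$. The right hand side vanishes by the same argument with $S_{23}$.

Finally, substitute (\ref{R}) in (\ref{YB}) and expand. For each triple of signs
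the two sides of (\ref{YB8}) occur with the same scalar coefficient, so
(\ref{YB}) follows. \hfill\qed

\medskip\noindent
{\bf Remark.} The Theorem covers $so(p,q)$ with $p+q=d$. Changing the signature
multiplies some of the $\gamma_a$ by $\sqrt{-1}$ and the corresponding $\gamma^a$ by
$-\sqrt{-1}$, which leaves (\ref{Rpm}) unchanged.

\subsection{Unitarity relation}

The unitarity relations of \cite{CDI} were not needed above. They also follow
from Proposition 1.

\medskip\noindent
{\bf Proposition 4.} The even and odd parts (\ref{Rpm}) obey
$$
\R^+(u)\,\R^+(-u)=\prod_{k=0}^{r-1}(k^2-u^2)\;\mathrm{P}^+\,,\qquad
\R^-(u)\,\R^-(-u)=\prod_{k=1}^{r-1}(k^2-u^2)\;\mathrm{P}^-\,.
$$
{\bf Proof.} Let $f^\ve(u,\lambda)$ be the value of the symmetric function
$\R^\ve(u)$ at signs with $C=\lambda$. For integers $|s|<r$ we have
$$
(s+u)\,f^\ve(u,s+1)=(s-u)\,f^\ve(u,s-1)\,,
$$
since by (\ref{Rp}) and (\ref{pp}) this polynomial equation holds for infinitely
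many $u$. Multiply it by the same equation at $-u$ and cancel the polynomial $s^2-u^2$.
It follows that $f^\ve(u,\lambda)f^\ve(-u,\lambda)$ depends only on the parity of
$\lambda$. By (\ref{SR}) it is zero unless $(-1)^\lambda=\ve$.

It remains to compute $f^+(u,0)$ and $f^-(u,1)$. The sum $\sum_ke_kz^k$ equals
$(1-z^2)^r$ at $C=0$ and $(1+z)^2(1-z^2)^{r-1}$ at $C=1$. From (\ref{coef}) and
the Vandermonde identity $\sum_k\binom Nk(x)_k(y)_{N-k}=(x+y)_N$ we obtain
$f^+(u,0)=(u)_r$ and $f^-(u,1)=(u+1)_{r-1}$, which give the stated products.
\hfill\qed

\begin{thebibliography}{99}

\bibitem{CDI} D.~Chicherin, S.~Derkachov and A.~P.~Isaev,
{\it Spinorial R-matrix}, arXiv:1303.4929.

\bibitem{SW} R.~Shankar and E.~Witten,
{\it The S-matrix of the kinks of the $(\bar\psi\psi)^2$ model},
Nucl. Phys. B {\bf 141} (1978) 349.

\bibitem{KT} M.~Karowski and H.~J.~Thun,
{\it Complete S-matrix of the $O(2N)$ Gross-Neveu model},
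Nucl. Phys. B {\bf 190} (1981) 61.

\bibitem{Jimbo} M.~Jimbo,
{\it Quantum R matrix for the generalized Toda system},
Commun. Math. Phys. {\bf 102} (1986) 537.

\bibitem{Okado} M.~Okado,
{\it Quantum R matrices related to the spin representations of $B_n$ and $D_n$},
Commun. Math. Phys. {\bf 134} (1990) 467.

\bibitem{KS} A.~Kuniba and S.~Sergeev,
{\it Tetrahedron equation and quantum R matrices for spin representations of
$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$}, arXiv:1203.6436.

\bibitem{KK} D.~Karakhanyan and R.~Kirschner,
{\it Spinorial R operator and Algebraic Bethe Ansatz}, arXiv:1911.08385.

\bibitem{IKK2} A.~P.~Isaev, D.~Karakhanyan and R.~Kirschner,
{\it Yang-Baxter R-operators for osp superalgebras}, arXiv:2009.08143.

\bibitem{IP} A.~P.~Isaev and A.~A.~Provorov,
{\it Split Casimir operator of the Lie algebra $so(2r)$ in spinor representations,
colour factors and Yang-Baxter equation}, arXiv:2603.04561.

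\bibitem{Wenzl} H.~Wenzl,
{\it Dualities for spin representations}, arXiv:2005.11299.

\bibitem{IKK1} A.~P.~Isaev, D.~Karakhanyan and R.~Kirschner,
{\it Orthogonal and symplectic Yangians and Yang-Baxter R-operators},
arXiv:1511.06152.

\bibitem{BW} C.~Berman and W.~Wang,
{\it Formulae of $\imath$-divided powers in $U_q(\mathfrak{sl}_2)$},
J. Pure Appl. Algebra {\bf 222} (2018) 2667.

\bibitem{WZ} W.~Wang and W.~Zhang,
{\it Relative braid group symmetries on modified iquantum groups and their modules},
arXiv:2508.12041.

\bibitem{EV} P.~Etingof and A.~Varchenko,
{\it Dynamical Weyl groups and applications}, Adv. Math. {\bf 167} (2002) 74.

\end{thebibliography}

\end{document}
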